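# Berry–Esseen bounds and Lindeberg's theorem for dependency graphs without variance conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a sum with standard deviation $\sigma$ whose centered summands are bounded by $L$ and have a dependency graph of degree less than $\kappa$. We prove that the standardized sum is within $C\kappa(1+\log\kappa)L/\sigma$ of the normal law in Kolmogorov distance. Neither the number of summands nor the sum of their variances appears. We also prove a bound for arbitrary square-integrable summands. It contains the optimal third-moment bound and shows that Lindeberg's condition alone implies the central limit theorem on graphs of bounded degree. The key fact is that the changes in the variance of the sum caused by conditioning on distant sets of vertices add exactly. We give applications to $m$-dependent random fields, constrained $U$-statistics and decorated injective homomorphism sums.

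## 1. Introduction

For independent summands, Lindeberg's condition implies the central limit theorem (CLT), and summands bounded by $L$ give an error of at most $CL/\sigma$. Neither statement restricts the number of summands or the speed at which $\sigma$ grows. This paper extends both statements to local dependence described by an arbitrary graph.

Let $\{X_i:i\in[n]\}$ be centered and square-integrable, and let a graph on $[n]=\{1,\dots,n\}$ be given. Write $A_i$ for the set consisting of $i$ and its neighbors, $N_B=\bigcup_{i\in B}A_i$, and $X_B=(X_i)_{i\in B}$. We assume that the graph is a dependency graph:

**(DG)** For every $B\subset[n]$, $X_B$ is independent of $X_{[n]\setminus N_B}$.

Fix $\kappa\ge\max_i|A_i|$ and put
$$S=\sum_iX_i,\qquad \sigma^2=\operatorname{Var}S>0,\qquad W=S/\sigma,\qquad \Delta=\sup_{z\in\mathbb R}|\mathbb P(W\le z)-\Phi(z)|.$$

Bounds for $\Delta$ were obtained with Stein's method by Baldi and Rinott (1989), Rinott (1994) and Chen and Shao (2004). Cai, Shao and Zhang (2026) proved
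$$\Delta\le \frac{C\kappa^2}{\sigma^3}\sum_i\|X_i\|_4^3+\frac{C\kappa^{3/2}}{\sigma^2}\Big(\sum_i\|X_i\|_4^4\Big)^{1/2}.\tag{1.1}$$
Janisch (2026) then settled conjectures of Raič and of Janisch and Lehéricy (2024) by proving
$$\Delta\le\frac{C\kappa}{\sigma^2}\sum_i\mathbb E\Big\{X_i^2\Big(1\wedge\frac{\kappa|X_i|}{\sigma}\Big)\Big\}.\tag{1.2}$$

These bounds charge for every summand, even when neighboring summands cancel. For bounded degree and summands of order one, they are at best of order $n/\sigma^3$, so they give no CLT when $\sigma=O(n^{1/3})$. The criterion of Janson (1988) goes further: bounded summands satisfy the CLT if $(n/\kappa)^{1/p}\kappa L/\sigma\to0$ for some fixed $p$. For fixed $\kappa$ and $L$, this still requires $\sigma$ to grow like a power of $n$. Combining the cumulant estimate of Féray, Méliot and Nikeghbali (2016) with the method of Michelen and Sahasrabudhe (2019) lowers the requirement to $\sigma/\log n\to\infty$. The latter authors showed that a zero-free disc for the generating function cannot give more.

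For $m$-dependent *sequences*, no such restriction is needed. Orey (1958) proved Lindeberg's theorem under the extra assumption $\sum_i\mathbb EX_i^2=O(\sigma^2)$. Janson (2021) proved it without that assumption; see also Utev (1990). These arguments use the linear order of the index set. For general graphs of bounded degree, to our knowledge it was not known even whether uniformly bounded summands and $\sigma\to\infty$ imply the CLT.

We make three contributions. First, for bounded summands we obtain Berry–Esseen, cumulant and Bernstein bounds that involve only $\kappa$, $L$ and $\sigma$. Second, we prove a bound under second moments that contains both this Berry–Esseen bound and (1.2), and that yields Lindeberg's theorem. Third, we bound $\Delta$ by the Lyapunov ratio of any single order $p\ge3$. This gives a rate in Janson's criterion and shows that the first term of (1.1) can be deleted.

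The main new step is Lemma 4.2. Conditioning on distant sets changes the variance of $S$ additively. Since a variance cannot become negative, the local changes are summable in terms of $\sigma^2$, however large the graph is. These changes control all cumulants of $S$. For unbounded summands we use a differential equation for the characteristic function, as in Tikhomirov (1980), with a truncation level that depends on the frequency.

Throughout, $C$ and $c$ denote positive absolute constants that may change between occurrences, and $\mathrm i=\sqrt{-1}$. We write $\gamma(Y_1,\dots,Y_r)$ for a joint cumulant and $\gamma_r(Y)=\gamma(Y,\dots,Y)$. For a function $\omega$ on $[n]$, $\omega(D)=\sum_{v\in D}\omega(v)$.

Section 2 states the results and Section 3 gives applications. Section 4 contains the auxiliary lemmas and the two main propositions. The proofs are completed in Section 5.

## 2. Main results

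Assume (DG), and define
$$\lambda=\frac{\kappa}{\sigma^2}\sum_i\mathbb EX_i^2,\qquad \ell=1+\log(\kappa\wedge\lambda).$$
By (4.1) below, $\lambda\ge1$. The ratio $\lambda$ can be arbitrarily large, but always $1\le\ell\le1+\log\kappa$.

### 2.1. Berry–Esseen bounds for bounded summands

**Theorem 2.1.** *If $|X_i|\le L$ for all $i$, then*
$$\Delta\le \frac{C\kappa\ell L}{\sigma}.\tag{2.1}$$
*Moreover, with $b=C\kappa\ell L$ for a suitable absolute constant $C$,*
$$|\gamma_r(S)|\le r!\,b^{r-2}\sigma^2\qquad(r\ge3),\tag{2.2}$$
$$\mathbb P(|S|\ge x)\le2\exp\Big(-\frac{x^2}{2(\sigma^2+2bx)}\Big)\qquad(x\ge0).\tag{2.3}$$

**Remark 2.2.** Suppose that $S$ takes values in a translate of $\mathbb Z$. By Chebyshev's inequality, $S$ has an atom of mass at least $3/(16\sigma+4)$, so $\Delta\ge3/(32\sigma+8)$. Thus, for fixed $\kappa$ and $L$, the exact order of $\Delta$ is $1/(1+\sigma)$ for *every* such sum. In particular, the CLT then holds if and only if $\sigma\to\infty$.

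Taking $n/\kappa$ independent symmetric signs, each repeated $\kappa$ times, gives $\Delta\ge c\kappa L/\sigma$. Hence the dependence on $\kappa$ in (2.1) is optimal up to the factor $\ell$. We do not know whether $\ell$ can be removed.

**Remark 2.3.** The Bernstein inequality of Janson (2004) has $\lambda\sigma^2$ where (2.3) has the true variance. The bound (2.2) also gives Cramér-type moderate deviations. By Saulis and Statulevičius (1991, Lemma 2.3), a standardized variable $W$ with $|\gamma_r(W)|\le r!\,\varepsilon^{r-2}$ for all $r\ge3$, where $0<\varepsilon\le1$, satisfies
$$\Big|\frac{\mathbb P(W\ge z)}{1-\Phi(z)}-1\Big|\le C(1+z^3)\varepsilon\qquad(0\le z\le c\varepsilon^{-1/3}).$$
This applies with $\varepsilon=b/\sigma$ whenever $b\le\sigma$.

### 2.2. Berry–Esseen bounds for unbounded summands

**Theorem 2.4.** *Let $Y_i=\kappa|X_i|/\sigma$. For every $\varepsilon\in[0,1]$,*
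$$\Delta\le C\varepsilon+\frac C\kappa\sum_i\mathbb E\Big\{Y_i^2\,\big((Y_i\vee\varepsilon)\wedge1\big)\,\mathbf 1(Y_i>\varepsilon/\ell)\Big\}.\tag{2.4}$$

The case $\varepsilon=0$ is (1.2), which our proof does not use. For $\varepsilon>0$, all values below the threshold together cost only $C\varepsilon$.

**Corollary 2.5 (Lindeberg's theorem).** *Let $(X_{ni})$ be a triangular array whose rows satisfy the assumptions above, with parameters $\kappa_n,\ell_n,\sigma_n$. Suppose that, for every $\varepsilon>0$,*
$$\frac{\kappa_n}{\sigma_n^2}\sum_i\mathbb E\Big\{X_{ni}^2\mathbf 1\Big(|X_{ni}|>\frac{\varepsilon\sigma_n}{\kappa_n\ell_n}\Big)\Big\}\to0.$$
*Then $\sigma_n^{-1}\sum_iX_{ni}$ converges in distribution to $N(0,1)$. If $\sup_n\kappa_n<\infty$, the hypothesis is exactly Lindeberg's condition.*

Under a moment assumption there is also a bound without $\ell$.

**Theorem 2.6.** *For $p\ge3$, let $\Lambda_p=\kappa^{p-1}\sigma^{-p}\sum_i\mathbb E|X_i|^p$. Then*
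$$\Delta\le C\,(p\log p)\,\Lambda_p^{1/(p-2)}.\tag{2.5}$$

**Remark 2.7.** For $p=4$, (2.5) is the second term of (1.1) alone. For bounded summands, $\Lambda_p\le(n/\kappa)(\kappa L/\sigma)^p$, so (2.5) quantifies the criterion of Janson (1988). The repeated signs of Remark 2.2 attain the order of (2.5) for each $p$.

Our proofs use the full assumption (DG). They do not cover the weaker conditions (LD1) and (LD2) of Cai, Shao and Zhang (2026), or self-normalized sums. All four applications in that paper satisfy (DG).

## 3. Applications

In this section $\sigma^2>0$ is the variance of the statistic under discussion, and $\Delta$ refers to its centered and standardized version.

### 3.1. $m$-dependent random fields

A field indexed by a finite set $\Gamma\subset\mathbb Z^d$ is $m$-dependent if subfamilies at sup-distance greater than $m$ are independent. Such fields need not be finite-range functions of independent variables; see Holroyd and Liggett (2016). We assume no stationarity and nothing about the shape of $\Gamma$.

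**Theorem 3.1.** *The sum of a centered $m$-dependent field bounded by $L$ satisfies*
$$\Delta\le C(2m+1)^d\big(1+d\log(2m+1)\big)L/\sigma.$$
*For fixed $m$ and $d$, every triangular array of centered $m$-dependent fields that satisfies Lindeberg's condition obeys the CLT.*

**Remark 3.2.** Suppose that $\Gamma$ is a cube of side $N$, the summands are of order one, and the variance has surface order $N^{d-1}$. Then (1.2) gives no convergence for $d=2,3$, whereas Theorem 3.1 gives the rate $N^{-(d-1)/2}$.

### 3.2. Constrained $U$-statistics

Let $\xi_1,\dots,\xi_N$ be $m$-dependent, and let $d_1,\dots,d_{l-1}\in\{1,2,\dots,\infty\}$. Following Janson (2023), consider the sum of $f(\xi_{i_1},\dots,\xi_{i_l})$ over $i_1<\dots<i_l$ with $i_{j+1}-i_j\le d_j$ for all $j$. Put $q=1+|\{j:d_j=\infty\}|$, and let $a_p$ be the largest $L^p$ norm of a centered summand.

**Theorem 3.3.** *Let $\rho_p=a_pN^{q-1/2}/\sigma$. For $3\le p<\infty$,*
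$$\Delta\le C'N^{-1/2}\min\big\{\rho_p^{p/(p-2)},\ \rho_\infty\log(2+\rho_\infty)\big\},$$
*where $C'$ depends only on $p,m,l$ and the $d_j$.*

**Remark 3.4.** The corresponding consequence of (1.2) is $C'N^{-1/2}\rho_3^3$. The difference matters for kernels that vary with $N$ and are nearly degenerate. For uniformly bounded kernels, Theorem 3.3 gives the CLT whenever $\sigma/(N^{q-1}\log N)\to\infty$. At $\sigma\asymp N^{q-1}$ the CLT can fail, as $\sum_{i<j}\xi_i\xi_j$ shows for independent symmetric signs.

### 3.3. Decorated injective homomorphism sums

Attach independent variables $\xi_e$ to the edges of the complete graph on $[N]$. Let $F$ be a graph with $v$ vertices and at least one edge, and let $h_e$, $e\in E(F)$, be measurable real functions. Consider the sum of $\prod_{e\in E(F)}h_e(\xi_{\phi(e)})$ over injections $\phi:V(F)\to[N]$. Define $a_p$ as above.

**Theorem 3.5.** *Let $\rho_p=a_pN^{v-1}/\sigma$. For $3\le p<\infty$,*
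$$\Delta\le C'N^{-1}\min\big\{\rho_p^{p/(p-2)},\ \rho_\infty\log(2+\rho_\infty)\big\},$$
*where $C'$ depends only on $p$ and $F$.*

## 4. Preliminary lemmas and propositions

If each $Z_i$ is a real function of $X_i$, then (DG) and $2|xy|\le x^2+y^2$ give
$$\operatorname{Var}\Big(\sum_iZ_i\Big)\le\kappa\sum_i\mathbb EZ_i^2,\qquad \sum_i\sum_{j\in A_i}\mathbb E|Z_iZ_j|\le\kappa\sum_i\mathbb EZ_i^2.\tag{4.1}$$
We use the formula
$$\gamma(Y_1,\dots,Y_r)=\sum_\pi c_\pi\prod_{B\in\pi}\mathbb E\prod_{j\in B}Y_j,\qquad c_\pi=(-1)^{|\pi|-1}(|\pi|-1)!,\tag{4.2}$$
where $\pi$ runs over the partitions of $[r]$.

Let $\operatorname{st}(H)$ be the number of spanning trees of a multigraph $H$. For $\mathbf i\in[n]^r$, let $H_{\mathbf i}$ be the graph on $[r]$ that joins $j\ne k$ when $i_k\in A_{i_j}$. It is a dependency graph for $(X_{i_1},\dots,X_{i_r})$. Put $\tau(\mathbf i)=\operatorname{st}(H_{\mathbf i})$. There are $r^{r-2}$ trees on $[r]$, so for any position $j$ and vertex $u$,
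$$\sum_{\mathbf i:\,i_j=u}\tau(\mathbf i)\le r^{r-2}\kappa^{r-1}.\tag{4.3}$$

### 4.1. Some preliminary lemmas

The first lemma is the tree bound of Féray, Méliot and Nikeghbali (2016, Chapter 9). We recall its proof because we need unequal Hölder exponents.

**Lemma 4.1.** *Let $Y_1,\dots,Y_r$ be bounded, with dependency graph $H$. If $p_j\in[1,\infty]$ and $\sum_j1/p_j\le1$, then*
$$|\gamma(Y_1,\dots,Y_r)|\le2^{r-1}\operatorname{st}(H)\prod_j\|Y_j\|_{p_j}.$$

*Proof.* Factorize each expectation in (4.2) over the connected components of its block. This rewrites the cumulant as $\sum_\pi a_\pi\prod_{B\in\pi}\mathbb E\prod_{j\in B}Y_j$, summed over partitions into connected blocks.

Let $H/\pi$ be the multigraph obtained by contracting the blocks and deleting loops. Then $a_\pi$ is the sum of $c_{\pi'}$ over partitions $\pi'$ of the vertices of $H/\pi$ with no edge inside a block. The sum of $c_{\pi'}$ over all partitions of a $k$-set is $\mathbf 1(k=1)$. Hence inclusion–exclusion gives $a_\pi=\sum_E(-1)^{|E|}$, where $E$ runs over the connected spanning edge sets of $H/\pi$. By deletion–contraction, $|a_\pi|\le\operatorname{st}(H/\pi)$.

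Adding a spanning tree of each block to a spanning tree of $H/\pi$ produces a spanning tree of $H$. This tree and the set of added edges determine both $\pi$ and the original tree. Therefore $\sum_\pi\operatorname{st}(H/\pi)\le2^{r-1}\operatorname{st}(H)$. Hölder's inequality finishes the proof. ∎

For $B\subset[n]$, define
$$\mu_B=\mathbb E(S\mid X_B),\qquad V_B=\operatorname{Var}(S\mid X_B)-\sigma^2,\qquad d_B=-\operatorname{ess\,inf}V_B.$$
Thus $d_B$ is the largest reduction of variance that observing $X_B$ can produce. The next lemma is the source of the factor $\sigma^2$ in (2.2). Its use of separated local choices resembles an argument of Håstad (2000) for constraint satisfaction problems.

**Lemma 4.2.**

*(a) We have $\mathbb E\mu_B^2\le d_B\le\sigma^2$ and $\mathbb E|V_B|\le2d_B$.*

*(b) If $B$ and $B'$ are at graph distance at least $4$, then $V_{B\cup B'}=V_B+V_{B'}$ and $d_{B\cup B'}=d_B+d_{B'}$.*

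*(c) Let $(B_\alpha)$ be a finite family of nonempty sets with weights $w_\alpha\ge0$. Suppose that, for each $\alpha$, the members at distance at most $3$ from $B_\alpha$ have total weight at most $M$. Then $\sum_\alpha w_\alpha d_{B_\alpha}\le M\sigma^2$.*

*Proof.* (a) Since $V_B\ge-\sigma^2$, we have $d_B\le\sigma^2$. The law of total variance gives $\mathbb EV_B=-\mathbb E\mu_B^2$, so $\mathbb E\mu_B^2\le d_B$. Also $|V_B|\le V_B+2d_B$, and we take expectations.

(b) Fix $i,j\in[n]$. The subgraph induced on $B\cup B'\cup\{i,j\}$ has no path from $B$ to $B'$, because such a path needs at least three vertices outside $B\cup B'$. Its vertex set therefore splits into $Q\supset B$ and $Q'\supset B'$ with no edge between them, and $X_Q$ is independent of $X_{Q'}$. It follows that
$$\operatorname{Cov}(X_i,X_j\mid X_{B\cup B'})+\operatorname{Cov}(X_i,X_j)=\operatorname{Cov}(X_i,X_j\mid X_B)+\operatorname{Cov}(X_i,X_j\mid X_{B'}).$$
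Indeed, if $i,j\in Q$, the first term equals the third and the second equals the fourth. The case $i,j\in Q'$ is symmetric. If $i$ and $j$ lie in different parts, all four terms vanish.

Summing over $i,j$ gives $V_{B\cup B'}=V_B+V_{B'}$. The two summands are independent, so their essential infima add.

(c) Choose a member with the largest $d_{B_\alpha}$, and discard all members at distance at most $3$ from it, itself included. The discarded members contribute at most $Md_{B_\alpha}$. Repeat until no member remains. The chosen sets are pairwise at distance at least $4$, so by (a) and (b) their values $d_{B_\alpha}$ sum to at most $\sigma^2$. ∎

The next lemma turns a large prefactor in a cumulant bound into a logarithm. The principle and the reflection argument are due to Michelen and Sahasrabudhe (2019); see also Eremenko and Fryntov (2021). We finish with the coefficient estimate of Rogosinski (1932) for typically real functions.

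**Lemma 4.3.** *Let $Y$ be bounded, with $\operatorname{Var}Y\le s^2$. Suppose that $M\ge1$, $b>0$ and $|\gamma_r(Y)|\le M\,r!\,b^{r-2}s^2$ for all $r\ge3$. Then*
$$|\gamma_r(Y)|\le r!\,\big(Cb(1+\log M)\big)^{r-2}s^2\qquad(r\ge3).$$

*Proof.* We may assume $\mathbb EY=0$ and $b=1$. The series $\Psi(z)=\sum_{r\ge2}\gamma_r(Y)z^r/r!$ converges for $|z|<1$, where $e^{\Psi(z)}=\mathbb Ee^{zY}$. Hence $u=\operatorname{Re}\Psi$ satisfies $u(x+\mathrm iy)\le u(x)$. Also $|\Psi'(z)|\le3Ms^2$ for $|z|\le1/2$.

Fix $0<h\le1/8$. On the rectangle $|x|\le1/4$, $0\le y\le h$, consider the harmonic function
$$u(x+\mathrm iy)-u(x+\mathrm i(2h-y))+6Ms^2h\,\frac{\cosh(\pi x/(2h))}{\cosh(\pi/(8h))}\,\sin\frac{\pi(h-y)}{2h}.$$
It is nonnegative for $y=0$ and zero for $y=h$. On the vertical sides, the difference of the first two terms is at least $-6Ms^2(h-y)$, and the last term is at least $6Ms^2(h-y)$. By the minimum principle, the function is nonnegative throughout. Dividing by $h-y$ and letting $y\uparrow h$ gives
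$$\operatorname{Im}\Psi'(x+\mathrm ih)\ge-3\pi Ms^2e^{-\pi/(16h)}\qquad(|x|\le1/8).$$
For a sufficiently small $c\le1/8$, the right side is at least $-s^2h$ whenever $h\le h_0:=c/(1+\log M)$.

Thus $F(z)=\Psi'(z)+s^2z=\sum_{k\ge1}a_kz^k$ has real coefficients, and $\operatorname{Im}F\ge0$ on the upper half of the circle $|z|=h_0$. We have
$$a_kh_0^k=\frac2\pi\int_0^\pi\operatorname{Im}F(h_0e^{\mathrm i\theta})\sin k\theta\,d\theta.$$
Since $|\sin k\theta|\le k\sin\theta$, it follows that $|a_k|\le ka_1h_0^{1-k}$. Finally, $a_1\le2s^2$ and $a_{r-1}=\gamma_r(Y)/(r-1)!$ for $r\ge3$. ∎

For the last lemma, fix $t>0$ and put $\eta=1/200$ and $L_t=\eta/(\kappa t)$. Define
$$X_v'=X_v\mathbf 1(|X_v|\le L_t),\qquad X_v''=X_v-X_v',\qquad S'=\sum_vX_v',\qquad S''=\sum_vX_v'',$$
$$f_v=e^{\mathrm itX_v'}-1,\qquad f_B=\prod_{v\in B}f_v,\qquad P_D=\prod_{v\notin D}(1+f_v),\qquad P=P_\varnothing=e^{\mathrm itS'}.$$
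Note that $|f_v|\le\eta/\kappa$. Call $(B,D,F)$ *admissible* if $B$ is nonempty and connected, $N_B\subset D\subset[n]$, and $F$ is a bounded centered complex function of $X_B$. The induction below adapts the one used by Dobrushin (1996) for polymer models.

**Lemma 4.4.** *We have $\mathbb EP\ne0$. Put $\psi=\mathbb E\{S'P\}/\mathbb EP$. Let $\mathcal L$ be a linear functional on bounded complex random variables, and let $\omega:[n]\to[0,\infty)$. Suppose that every admissible triple satisfies*
$$|\mathcal L(FP_D)|\le\|F\|_\infty\,e^{|B|+|D|/\kappa}\,\omega(D).\tag{4.4}$$
*Then $|\mathcal L((S'-\psi)P)|\le2\omega([n])/t$.*

*Proof.* Let $(Q\omega)(u)=\omega(A_u)/(2\kappa)$, and replace $\omega$ by $\sum_{k\ge0}Q^k\omega$. This preserves (4.4), at most doubles $\omega([n])$, and ensures that $\omega(A_u)\le2\kappa\omega(u)$ for all $u$.

Every connected $k$-set $B\ni u$ gives $(k-1)!$ tuples $\mathbf i$ with $i_1=u$ and $\tau(\mathbf i)\ge1$. Since $k^{k-2}/(k-1)!\le e^{k-1}$, there are at most $(e\kappa)^{k-1}$ such sets. For a fixed tree on $[k]$ and a position $j$, sum $\omega(A_{i_j})$ over the tuples with $i_1=u$ for which $H_{\mathbf i}$ contains that tree. Summing from the leaves to the root gives at most $(2\kappa)^k\omega(u)$. Hence the sum of $\omega(N_B)$ over these $k$-sets is at most $ke^{k-1}(2\kappa)^k\omega(u)$. Summing over all connected $B\ni u$, we obtain
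$$\sum_B\Big(\frac{e^2\eta}{\kappa}\Big)^{|B|}\le\frac1{3\kappa},\qquad \sum_B\Big(\frac{e^2\eta}{\kappa}\Big)^{|B|}\omega(N_B)\le\frac{\omega(u)}3.\tag{4.5}$$

For $u\notin D$, expand $P_{D\cup\{u\}}$ into products $f_R$, and group the terms by the component of $u$ in $R\cup\{u\}$. This gives
$$P_{D\cup\{u\}}=\sum_Bf_{B\setminus\{u\}}P_{D\cup N_B},\qquad P_D-P_{D\cup\{u\}}=\sum_Bf_BP_{D\cup N_B},\tag{4.6}$$
where $B$ runs over the connected sets that contain $u$ and avoid $D$.

Put $z_D=\mathbb EP_D$, so that $z_{[n]}=1$. We prove by downward induction on $|D|$ that $z_D\ne0$ and that, with $y_D=\mathcal L(P_D)/z_D$, every $u\notin D$ satisfies
$$|z_{D\cup\{u\}}|\le e^{1/\kappa}|z_D|,\qquad |z_D|\,|y_D-y_{D\cup\{u\}}|\le e^{|D|/\kappa}\Big(\frac{\omega(D)}\kappa+\omega(u)\Big).\tag{4.7}$$

Suppose that these assertions hold for all sets containing a set $D'$. Let $B$ be connected and $\tilde D=D'\cup N_B$. Add the at most $\kappa|B|$ vertices of $\tilde D\setminus D'$ one at a time. Then (4.7) gives
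$$|z_{\tilde D}|\le e^{|B|}|z_{D'}|,\qquad |z_{\tilde D}|\,|y_{\tilde D}-y_{D'}|\le e^{|\tilde D|/\kappa}(1+|B|)\,\omega(\tilde D).\tag{4.8}$$
For any bounded function $F$ of $X_B$, independence gives
$$\mathcal L(FP_{\tilde D})-y_{D'}\mathbb E\{FP_{\tilde D}\}=\mathcal L\big((F-\mathbb EF)P_{\tilde D}\big)+(\mathbb EF)\,z_{\tilde D}(y_{\tilde D}-y_{D'}).$$
By (4.4) and (4.8),
$$|\mathcal L(FP_{\tilde D})-y_{D'}\mathbb E\{FP_{\tilde D}\}|\le3\|F\|_\infty e^{|B|+|\tilde D|/\kappa}\omega(\tilde D).\tag{4.9}$$

For the induction step, take $D'=D\cup\{u\}$. By (4.5), (4.6) and (4.8), $|z_D-z_{D'}|\le|z_{D'}|/(3\kappa)$. This proves $z_D\ne0$ and the first part of (4.7). Next,
$$z_D(y_D-y_{D'})=\mathcal L(P_D-P_{D'})-y_{D'}\mathbb E(P_D-P_{D'}).$$
By (4.6) and (4.9), its modulus is at most
$$3e^{|D|/\kappa}\sum_B(e^2\eta/\kappa)^{|B|}\big(\omega(D)+\omega(N_B)\big).$$
Now (4.5) gives the second part of (4.7).

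Finally, (4.6) gives $X_u'P=\sum_{B\ni u}F_BP_{N_B}$, where $F_B=X_u'(1+f_u)f_{B\setminus\{u\}}$ and $\|F_B\|_\infty\le t^{-1}(\eta/\kappa)^{|B|}$. Apply (4.9) with $D'=\varnothing$, and then (4.5):
$$|\mathcal L(X_u'P)-y_\varnothing\mathbb E\{X_u'P\}|\le\omega(u)/t.$$
Sum over $u$ and use $y_\varnothing\mathbb E\{S'P\}=\psi\mathcal L(P)$. ∎

### 4.2. A cumulant bound and a transfer principle

In the first proposition $\sigma=0$ is allowed.

**Proposition 4.5.** *If $|X_i|\le L$ for all $i$, then for $r\ge3$,*
$$|\gamma_r(S)|\le r!\,44^r(\kappa L)^{r-2}\min\Big\{\kappa^4\sigma^2,\ \kappa\sum_i\mathbb EX_i^2\Big\}.$$

*Proof.* For the second bound, expand $\gamma_r(S)$ by multilinearity. Lemma 4.1 bounds the term indexed by $\mathbf i$ by $2^{r-2}\tau(\mathbf i)L^{r-2}(\mathbb EX_{i_1}^2+\mathbb EX_{i_2}^2)$. Then use (4.3) and $r^r\le e^rr!$.

For the first bound, we leave two copies of $S$ unexpanded:
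$$\gamma_r(S)=\sum_{\mathbf i\in[n]^{r-2}}\gamma(S,S,X_{\mathbf i}),\qquad X_{\mathbf i}=(X_{i_1},\dots,X_{i_{r-2}}).$$
Put $B=B(\mathbf i)=\{i_1,\dots,i_{r-2}\}$ and $w(\mathbf i)=\sum_{j,k\in[n]}\tau(j,k,\mathbf i)$. If $w(\mathbf i)=0$, the corresponding term vanishes by multilinearity and Lemma 4.1.

Suppose that $w(\mathbf i)>0$, and condition on $X_B$ inside each expectation in (4.2). If the two copies of $S$ are in different blocks, each becomes $\mu_B$. If they are in the same block, $S^2$ becomes $\mu_B^2+V_B+\sigma^2$. A joint cumulant of order at least two is unchanged when a constant is added to an argument. Therefore
$$\gamma(S,S,X_{\mathbf i})=\gamma(\mu_B,\mu_B,X_{\mathbf i})+\gamma(V_B,X_{\mathbf i}).\tag{4.10}$$

Dependency graphs for the two families on the right are obtained from $H_{\mathbf i}$ by adding two vertices, respectively one vertex, joined to all other vertices. Let $\nu$ be the number of acyclic edge sets of $H_{\mathbf i}$. The enlarged graphs have at most $2^{2r-3}\nu$ and $2^{r-2}\nu$ spanning trees. Some graph $H_{(j,k,\mathbf i)}$ is connected, and every acyclic edge set of $H_{\mathbf i}$ lies in one of its spanning trees. Hence $\nu\le2^{r-1}w(\mathbf i)$.

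Apply Lemma 4.1 to (4.10), with exponent $2$ for each $\mu_B$, exponent $1$ for $V_B$, and exponent $\infty$ otherwise. By Lemma 4.2(a),
$$|\gamma(S,S,X_{\mathbf i})|\le(2^{4r-5}+2^{3r-4})L^{r-2}w(\mathbf i)d_B\le16^rL^{r-2}w(\mathbf i)d_B.$$

At most $r\kappa^3$ vertices are within distance $3$ of $B(\mathbf i)$. By (4.3), the tuples that contain one of these vertices have total weight at most
$$r\kappa^3\cdot r\cdot r^{r-2}\kappa^{r-1}=r^r\kappa^{r+2}.$$
Lemma 4.2(c) gives $|\gamma_r(S)|\le(16r)^r\kappa^{r+2}L^{r-2}\sigma^2$. Since $16e<44$, the proof is complete. ∎

The second proposition converts a cumulant bound for a truncated sum into a Berry–Esseen bound for the full sum.

**Proposition 4.6.** *Let $\sigma=1$ and $L\ge0$, and put*
$$S_L=\sum_iX_i\mathbf 1(|X_i|\le L),\qquad \beta=\kappa\sum_i\mathbb E\{X_i^2(1\wedge\kappa|X_i|)\mathbf 1(|X_i|>L)\}.$$
*If $\varepsilon\ge\kappa L$ and $|\gamma_r(S_L)|\le r!\,\varepsilon^{r-2}$ for all $r\ge3$, then $\Delta\le C(\varepsilon+\beta)$.*

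*Proof.* Put $\delta=\varepsilon+\beta$, which is positive. Let $T=c_0/\delta$, where $c_0\le\eta$ is a small absolute constant chosen in step (i). We may assume $\delta\le c_0$, so that $T\ge1$.

For $0<t\le T$ we use the notation of Lemma 4.4. Then $L_t\ge L$ and $(1+t)\delta\le2c_0$. Put $U=\kappa\sum_v\mathbb E(X_v'')^2$. If $|X_v|>L_t$, then $1\wedge\kappa|X_v|\ge\eta/(1+t)$. Therefore
$$U\le(1+t)\beta/\eta,\qquad \sum_v\mathbb E|X_v''|\le tU/\eta.\tag{4.11}$$

*(i) Estimate of $\psi$.* We have $|\mathbb ES'|=|\mathbb ES''|\le tU/\eta$. Also $|\operatorname{Cov}(X_u',X_v'')|\le2L_t\mathbb E|X_v''|\le2\mathbb E(X_v'')^2$. Together with (DG) and (4.1), this gives $|\operatorname{Var}S'-1|\le5U$.

Write $S'=S_L+\sum_vZ_v$, where $Z_v=X_v\mathbf 1(L<|X_v|\le L_t)$. For $r\ge3$, expand $\gamma_r(S')-\gamma_r(S_L)$ by multilinearity. A term is indexed by $\mathbf i\in[n]^r$ and by the nonempty set $I\subset[r]$ of positions occupied by a $Z$. With $k=|I|$, Lemma 4.1 bounds it by
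$$2^{r-1}\tau(\mathbf i)L^{r-k}\prod_{j\in I}\|Z_{i_j}\|_k\le2^{r-1}\tau(\mathbf i)\,\frac1k\sum_{j\in I}\mathbb E|Z_{i_j}|^r.$$
Here we used $L^{r-k}|Z_v|^k\le|Z_v|^r$. By (4.3) and $\kappa|Z_v|\le\eta/t$,
$$|\gamma_r(S')-\gamma_r(S_L)|\le r!(4e)^r\kappa^{r-1}\sum_v\mathbb E|Z_v|^r\le r!(4e)^r(\eta/t)^{r-3}(1+1/t)\beta.$$
Since $4e\eta<1/2$ and $\varepsilon t<1/2$, the cumulant series of $S'$ has radius of convergence greater than $t$. Thus $\psi=\sum_{r\ge1}\gamma_r(S')(\mathrm it)^{r-1}/(r-1)!$, and the estimates above give
$$|\psi-\mathrm it|\le C\delta\,t(1+t).\tag{4.12}$$
Set $\theta=1/48$. We choose $c_0$ so small that, for all $0<t\le T$,
$$|\psi-\mathrm it|\le t/4,\qquad |\mathbb ES'|\le t/4,\qquad \operatorname{Var}S'\le2,\qquad U\le\eta\theta.\tag{4.13}$$

*(ii) A weighted decay estimate.* For $m\ge0$, let $\mathcal F_m$ be the class of products $G=\prod_vG_v$, where $G_v$ is a complex function of $X_v$ and
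$$|G_v|\le1,\qquad |G_v-1|\le t|X_v''|+a_v$$
for constants $a_v\ge0$ with $\sum_va_v\le m$.

Let $G\in\mathcal F_m$, let $\xi$ be a bounded function of $X_A$, and let $(B,D,F)$ be admissible with $A\cap D=\varnothing$. By (DG), $\mathbb E\{\xi FP_D\prod_{w\notin D}G_w\}=0$. Telescoping $\prod_{w\in D}G_w-1$ therefore gives
$$\mathbb E\{\xi FP_DG\}=\sum_{v\in D}\mathbb E\{\xi F(G_v-1)PG^{D,v}\},\tag{4.14}$$
where
$$G^{D,v}=\prod_{w\in D}(1+f_w)^{-1}\prod_{w\in D,\,w<v}G_w\prod_{w\notin D}G_w\ \in\ \mathcal F_{m+|D|/\kappa}.$$
This identity holds for every $t>0$.

Now fix $1\le t\le T$, and define
$$J_A=\sum_{w\in N_A}|X_w''|,\qquad \mathcal N(\xi,A,m)=\mathbb E\{|\xi|(1+m+|A|+J_A)\}.$$
Let $K$ be the least constant such that
$$|\mathbb E\{\xi PG\}|\le\frac Kt\,\mathcal N(\xi,A,m)\tag{4.15}$$
for all $A\subset[n]$, bounded functions $\xi$ of $X_A$, $m\ge0$ and $G\in\mathcal F_m$. Clearly $K\le t$. We show that $K\le16$ by deriving an inequality for $K$ itself. Cai, Shao and Zhang (2026) use this device for their concentration inequalities.

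The variable $J_{A\cup B}-J_A$ is independent of $X_A$, and by the Cauchy–Schwarz inequality its mean is at most $|B|U^{1/2}\le|B|$. Suppose that $F$ is a function of $X_B$ with $|F|\le1$, that $m'\ge0$, and that $\tilde G\in\mathcal F_{m+m'}$. Then (4.15), applied to $\xi F$ and $A\cup B$, gives
$$|\mathbb E\{\xi FP\tilde G\}|\le\frac Kt(1+m'+2|B|)\,\mathcal N(\xi,A,m)\le\frac{2K}te^{|B|+m'}\mathcal N(\xi,A,m).\tag{4.16}$$

Fix $A,\xi,m,G$, and write $\mathcal N=\mathcal N(\xi,A,m)$. Put $I_v=\mathbf 1(v\notin N_A,\ \kappa|X_v|\le\theta t)$. Splitting $G_v-1$ proportionally, write $G_v-1=g_v+g_v^*$, where $g_v,g_v^*$ are bounded functions of $X_v$ and
$$|g_v|\le t|X_v''|I_v,\qquad |g_v^*|\le a_v+t|X_v''|(1-I_v).$$
The functional $\mathcal L(Y)=\mathbb E\{\xi YG\}$ satisfies (4.4) with
$$\omega(v)=\mathbf 1(v\in A)\,\mathbb E|\xi|+\mathbb E|\xi g_v^*|+\frac{2K}t\,\mathcal N(\xi g_v,A\cup\{v\},m).$$
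Indeed, if $A\cap D\ne\varnothing$, the first term suffices. Otherwise use (4.14), bound the terms with $g_v^*$ trivially, and apply (4.16) to the terms with $g_v$.

We now bound $\omega([n])$. For $v\notin N_A$, $X_v$ is independent of $\xi$. Moreover,
$$\sum_v\mathbb E\{|X_v''|\mathbf 1(\kappa|X_v|>\theta t)\}\le U/(\theta t)\le1/t.$$
Hence the first two terms of $\omega$ sum to at most
$$(|A|+m+1)\,\mathbb E|\xi|+t\,\mathbb E\{|\xi|J_A\}\le t\mathcal N.$$

For the third term, recall that $g_v=0$ for $v\in N_A$. By (4.11) and (4.13), $\sum_v\mathbb E|g_v|\le\theta t^2$, and so
$$\sum_v\mathbb E|\xi g_v|\le\theta t^2\,\mathbb E|\xi|.$$
Let $w\in N_A$. We have $\sum_{v\in A_w}|g_v|\le\theta t^2$ pointwise, while $g_v$ is independent of $(\xi,X_w)$ for $v\notin N_A\cup A_w$. Thus
$$\sum_v\mathbb E|\xi g_vX_w''|\le2\theta t^2\,\mathbb E|\xi X_w''|.$$
If $v,w\notin N_A$, then $(X_v,X_w)$ is independent of $\xi$. So (4.1) gives
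$$\sum_v\sum_{w\in A_v\setminus N_A}\mathbb E|\xi g_vX_w''|\le tU\,\mathbb E|\xi|\le\theta t^2\,\mathbb E|\xi|.$$
The last three displays show that $\sum_v\mathcal N(\xi g_v,A\cup\{v\},m)\le3\theta t^2\mathcal N$. Hence $\omega([n])\le(1+6\theta K)t\mathcal N$, and Lemma 4.4 gives
$$|\mathbb E\{\xi(S'-\psi)PG\}|\le(2+12\theta K)\mathcal N.$$

The part of $S'-\mathbb ES'$ indexed by $N_A$ has modulus at most $2\kappa|A|L_t\le2\eta|A|$. The remaining part is independent of $\xi$. Therefore
$$\mathbb E|\xi(S'-\mathbb ES')|\le(\sqrt2+4\eta|A|)\,\mathbb E|\xi|\le2\mathcal N.$$
By (4.13), $|\psi-\mathbb ES'|\ge t/2$, so
$$\frac t2\,|\mathbb E\{\xi PG\}|\le(4+12\theta K)\mathcal N.$$
Thus $K\le8+24\theta K=8+K/2$, and $K\le16$.

*(iii) The differential equation.* Let $\varphi(t)=\mathbb Ee^{\mathrm itS}$ and $R(t)=\varphi'(t)-\mathrm i\psi\varphi(t)$. With $G_v=e^{\mathrm itX_v''}$ we have $G\in\mathcal F_0$ and $e^{\mathrm itS}=PG$. Hence
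$$|R(t)|\le|\mathbb E\{(S'-\psi)PG\}|+\sum_v|\mathbb E\{X_v''PG\}|.\tag{4.17}$$
For $t<1$ put $\alpha_v=\mathbb E|X_v''|$. For $1\le t\le T$ put
$$\alpha_v=\mathbb E\{|X_v''|\mathbf 1(\kappa|X_v|>1)\}+\frac{32}t\,\mathbb E\{|X_v''|\mathbf 1(\kappa|X_v|\le1)(2+J_{\{v\}})\}.$$
Let $h$ be a function of $X_v$ with $|h|\le|X_v''|$, let $F$ be a function of $X_B$ with $|F|\le1$, and let $\tilde G\in\mathcal F_{m'}$. Then
$$|\mathbb E\{hFP\tilde G\}|\le e^{|B|+m'}\alpha_v.\tag{4.18}$$
For $t<1$ this is trivial. For $t\ge1$, apply (4.16) with $\xi=h\mathbf 1(\kappa|X_v|\le1)$, $A=\{v\}$ and $m=0$, and bound the rest of $h$ trivially.

Taking $B=\varnothing$ and $m'=0$ in (4.18) bounds the sum in (4.17) by $\sum_v\alpha_v$. Next, use (4.14) with $A=\varnothing$ and $\xi=1$, and (4.18) with $h=(G_v-1)/t$. They show that $\mathcal L(Y)=\mathbb E\{YG\}$ satisfies (4.4) with $\omega(v)=t\alpha_v$. By Lemma 4.4, $|R(t)|\le3\sum_v\alpha_v$.

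For $t<1$, (4.11) now gives $|R(t)|\le C\beta t$. For $1\le t\le T$, we have $\sum_v\mathbb E\{|X_v''|J_{\{v\}}\}\le U\le C\beta t$, and so
$$|R(t)|\le C\beta+\frac Ct\sum_v\mathbb E\{|X_v|\mathbf 1(L\vee L_t<|X_v|\le1/\kappa)\}.$$
Since $\int_0^\infty t^{-3}\mathbf 1(L_t<|x|)\,dt=\kappa^2x^2/(2\eta^2)$, Fubini's theorem yields
$$\int_0^1\frac{|R(t)|}t\,dt+\int_1^T\frac{|R(t)|}{t^2}\,dt\le C\beta.\tag{4.19}$$

*(iv) Fourier inversion.* Put $\chi(t)=\varphi(t)-e^{-t^2/2}$. Then
$$\chi'(t)=\mathrm i\psi\chi(t)+(\mathrm i\psi+t)e^{-t^2/2}+R(t).$$
The function $|\chi|$ is absolutely continuous. By (4.12) and (4.13), almost everywhere on $(0,T]$,
$$|\chi|'(t)\le-\tfrac t2|\chi(t)|+\rho(t),\qquad \rho(t)=C\delta\,t(1+t)e^{-t^2/2}+|R(t)|.$$
Since $\chi(0)=0$, we get $|\chi(t)|\le\int_0^te^{-(t^2-s^2)/4}\rho(s)\,ds$. Also
$$\int_s^\infty e^{-(t^2-s^2)/4}\,\frac{dt}t\le\min\{2/s,\,2/s^2\}.$$
Together with (4.19), this gives $\int_0^T|\chi(t)|t^{-1}dt\le C\delta$. Esseen's smoothing inequality (Feller, 1971, Section XVI.3) states that
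$$\Delta\le\frac2\pi\int_0^T\frac{|\chi(t)|}t\,dt+\frac CT.$$
Hence $\Delta\le C\delta$. ∎

## 5. Proofs of main results

### 5.1. Proofs of Theorem 2.4 and Corollary 2.5

Scale so that $\sigma=1$. Take $L=\varepsilon/(\kappa\ell)$, and let $S_L$ and $\beta$ be as in Proposition 4.6. If $\varepsilon=0$, then $S_L=0$ and that proposition applies directly.

Suppose that $\varepsilon>0$, and put $U_0=\kappa\sum_i\mathbb E\{X_i^2\mathbf 1(|X_i|>L)\}$. By (4.1), $\operatorname{Var}S_L\le s^2:=2+2U_0$. The centered summands of $S_L$ are bounded by $2L$, and $\kappa$ times the sum of their variances is at most $\lambda$. Proposition 4.5 gives
$$|\gamma_r(S_L)|\le44^2(\kappa\wedge\lambda)^4\,r!\,(88\kappa L)^{r-2}s^2\qquad(r\ge3).$$
By Lemma 4.3 and $s\ge1$,
$$|\gamma_r(S_L)|\le r!\,(C\varepsilon)^{r-2}s^2\le r!\,(C\varepsilon s^2)^{r-2}.$$
Proposition 4.6 now gives $\Delta\le C(\varepsilon+\varepsilon U_0+\beta)$. Each of $\varepsilon U_0$ and $\beta$ is at most $\kappa^{-1}$ times the sum in (2.4). This proves Theorem 2.4.

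Under the hypothesis of Corollary 2.5, (2.4) gives $\limsup_n\Delta\le C\varepsilon$ for every $\varepsilon\in(0,1]$. If $\kappa_n$ is bounded, so is $\ell_n$, which gives the last assertion. ∎

### 5.2. Proof of Theorem 2.1

If $\kappa\ell L/\sigma>1$, then (2.1) is trivial. Otherwise take $\varepsilon=\kappa\ell L/\sigma$ in (2.4), so that every indicator vanishes.

The bound (2.2) follows from Proposition 4.5 and Lemma 4.3, with $s=\sigma$, $M=44^2(\kappa\wedge\lambda)^4$ and scale $88\kappa L$. For $0\le t<1/(2b)$, it implies
$$\log\mathbb Ee^{\pm tS}\le\frac{\sigma^2t^2}2\Big(1+2\sum_{k\ge1}(bt)^k\Big)\le\frac{\sigma^2t^2}{2(1-2bt)}.$$
Markov's inequality with $t=x/(\sigma^2+2bx)$ gives (2.3). ∎

### 5.3. Proof of Theorem 2.6

We may assume $\sigma=1$ and $\Lambda_p<\infty$. Put $a=\Lambda_p^{1/(p-2)}$ and $L=a/\kappa$. With $U_0$ and $\beta$ defined as above,
$$U_0\le\Lambda_pa^{2-p}=1,\qquad \beta\le\Lambda_pa^{3-p}=a,\qquad \operatorname{Var}S_L\le4.$$
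For $r\ge p$, Lemma 4.1 with all exponents equal to $r$, together with (4.3), gives
$$|\gamma_r(S_L)|\le r!(2e)^r\kappa^{r-1}\sum_i\mathbb E\{|X_i|^r\mathbf 1(|X_i|\le L)\}\le r!(2e)^ra^{r-2}\le r!\,b^{r-2},$$
where $b=(2e)^3a$.

There is therefore a least $M\ge1$ such that $|\gamma_r(S_L)|\le4\,r!\,(Mb)^{r-2}$ for all $r\ge3$. Use this bound for $r<p$ and the preceding one for $r\ge p$. Then Lemma 4.3 applies with $s^2=4$, scale $b$ and prefactor $M^p$. By the minimality of $M$,
$$M\le C(1+p\log M),$$
and hence $M\le Cp\log p$. Proposition 4.6 with $\varepsilon=4Mb$ gives (2.5). ∎

### 5.4. Proofs of Theorems 3.1, 3.3 and 3.5

For Theorem 3.1, join sites at sup-distance at most $m$. Apply Theorem 2.1 and Corollary 2.5 with $\kappa=(2m+1)^d$.

For Theorem 3.3, join two tuples if they have entries at distance at most $m$. This is a dependency graph. The infinite constraints cut each tuple into $q$ blocks, and each block has boundedly many possible shapes. Hence there are at most $C'N^q$ summands, and we may take $\kappa=C'N^{q-1}$. Consequently
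$$\Lambda_p\le C'\rho_p^pN^{1-p/2},\qquad \kappa a_\infty/\sigma\le C'\rho_\infty N^{-1/2},\qquad \lambda\le C'\rho_\infty^2.$$
Theorems 2.1 and 2.6 give the result.

For Theorem 3.5, join two injections if their images of $F$ share an edge. There are at most $N^v$ summands, and we may take $\kappa=C'N^{v-2}$. Then
$$\Lambda_p\le C'\rho_p^pN^{2-p},\qquad \kappa a_\infty/\sigma\le C'\rho_\infty N^{-1},\qquad \lambda\le C'\rho_\infty^2,$$
and the same two theorems apply. ∎

## References

Baldi, P. and Rinott, Y. (1989). On normal approximations of distributions in terms of dependency graphs. *Ann. Probab.* **17** 1646–1650.

Cai, Z.-J., Shao, Q.-M. and Zhang, Z.-S. (2026). Refined Berry–Esseen bounds under local dependence. arXiv:2602.02217.

Chen, L. H. Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. *Ann. Probab.* **32** 1985–2028.

Dobrushin, R. L. (1996). Estimates of semi-invariants for the Ising model at low temperatures. *Amer. Math. Soc. Transl. Ser. 2* **177** 59–81.

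Eremenko, A. and Fryntov, A. (2021). Stability in the Marcinkiewicz theorem. *J. Math. Phys. Anal. Geom.* **17** 463–467.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

Féray, V., Méliot, P.-L. and Nikeghbali, A. (2016). *Mod-φ Convergence: Normality Zones and Precise Deviations*. Springer.

Håstad, J. (2000). On bounded occurrence constraint satisfaction. *Inform. Process. Lett.* **74** 1–6.

Holroyd, A. E. and Liggett, T. M. (2016). Finitely dependent coloring. *Forum Math. Pi* **4** e9.

Janisch, M. (2026). A truncated-moment Berry–Esseen bound for dependency graphs. arXiv:2611.36519.

Janisch, M. and Lehéricy, T. (2024). Berry–Esseen-type estimates for random variables with a sparse dependency graph. *J. Theoret. Probab.* **37** 3627–3653.

Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. *Ann. Probab.* **16** 305–312.

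Janson, S. (2004). Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* **24** 234–248.

Janson, S. (2021). A central limit theorem for $m$-dependent variables. arXiv:2108.12263.

Janson, S. (2023). Asymptotic normality for $m$-dependent and constrained $U$-statistics, with applications to pattern matching in random strings and permutations. *Adv. in Appl. Probab.* **55** 841–894.

Michelen, M. and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

Orey, S. (1958). A central limit theorem for $m$-dependent random variables. *Duke Math. J.* **25** 543–546.

Rinott, Y. (1994). On normal approximation rates for certain sums of dependent random variables. *J. Comput. Appl. Math.* **55** 135–143.

Rogosinski, W. (1932). Über positive harmonische Entwicklungen und typisch-reelle Potenzreihen. *Math. Z.* **35** 93–121.

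Saulis, L. and Statulevičius, V. A. (1991). *Limit Theorems for Large Deviations*. Kluwer.

Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** 790–809.

Utev, S. A. (1990). On the central limit theorem for φ-mixing arrays of random variables. *Theory Probab. Appl.* **35** 131–139.
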